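\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\cf}{cf}

\subjclass[2020]{54D20, 54A25, 54D30, 54G12, 03E05}
\keywords{$\Delta$-space, countably metacompact space, MAD family, pseudocompact space, tree}

\title{A solution of Burke's problem on MAD families and $\Delta$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is a $\Delta$-space if each decreasing $\omega$-sequence of its subsets with empty
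intersection can be expanded to a sequence of open sets whose intersection is still empty.
Adapting the stationary set method of Juh\'asz, van Mill, Soukup and Szentmikl\'ossy,
we establish the following in ZFC.
\begin{itemize}
\item If $\mc A$ is a maximal almost disjoint family of countable subsets of an uncountable set
then its $\Psi$-space is not countably metacompact.
\item More generally, every pseudocompact $\Delta$-space whose points are $G_\delta$ is separable.
\item The tree $\sigma\Q$ is not countably metacompact.
\end{itemize}
The first result solves a problem of Burke, previously answered only under additional
set-theoretic assumptions. The third proves a claim of Nyikos and, with it, a conjecture of
Leiderman and Szeptycki.
\end{abstract}

\maketitle

\section{Introduction}

We write $X \in \Delta$, and call $X$ a $\Delta$-space, if whenever
$A_0 \supset A_1 \supset \cdots$ are subsets of $X$ with $\bigcap_n A_n = \emptyset$, there are
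open sets $U_n \supset A_n$ with $\bigcap_n U_n = \emptyset$. If this is required only for closed
sets $A_n$, we get countable metacompactness. The class $\Delta$ is closed under subspaces,
and by \cite{KL} its Tychonoff members are exactly the spaces $X$ for which $C_p(X)$ is distinguished.

It was shown in \cite{JMSS} that countably compact $T_3$ members of $\Delta$ are compact.
We use the idea of that proof to study spaces that are far from being countably compact.
Our main target is Burke's question, more than thirty years old and repeated in \cite{LS},
whether the $\Psi$-space of a MAD family on an uncountable set can be countably metacompact.
We show that it never is.

No separation axioms are assumed unless they are named, except that pseudocompact spaces are
Tychonoff. We use Kuratowski's disjoint refinement lemma in the following form: given at most
$\mf c$ sets, each of size at least $\mf c$, there are infinitely many pairwise disjoint
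sets each of which meets all the given ones.

\section{Relatively countably compact subsets of $\Delta$-spaces}

In \cite{JMSS} a set is called stationary if it meets all non-compact closed sets, and
Theorem 2.3 of that paper is proved by finding a decreasing sequence of stationary sets with
empty intersection. There are two cases. If the non-compact closed sets pairwise meet, the
sequence comes from an ultrafilter extending them. If they can always be split, it comes from
a Cantor tree and Kuratowski's lemma.

In this section we run this dichotomy for a set $Y$ whose infinite subsets accumulate
somewhere in $X$, but perhaps never in $Y$. The second case survives this change. The first
does not: the closures of two subsets of $Y$ may meet only outside $Y$, so pairwise meeting
closures need not generate a filter. Lemma \ref{lm:ulam} is our substitute for the ultrafilter.

\begin{definition}
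Let $Y$ be a subset of the space $X$. All closures are taken in $X$.\\
(i) $Y$ is {\em countably compact in $X$} if every infinite $A \subset Y$ has an
$\omega$-accumulation point in $X$, i.e. a point whose neighbourhoods all meet $A$ in infinite sets.\\
(ii) Suppose that a proper $\sigma$-ideal on $Y$ containing all singletons is given. The subsets
of $Y$ outside the ideal are called {\em large}. A set $S \subset X$ is {\em stationary} if
$S \cap \cl K \ne \emptyset$ for every large $K$.\\
(iii) A large set $K$ is {\em linked} if $\cl{L_0} \cap \cl{L_1} \ne \emptyset$ for any two
large $L_0, L_1 \subset K$.
\end{definition}

In the next three lemmas we fix $X \in \Delta$, a set $Y \subset X$, and an ideal as in (ii).
The first one is a variant of \cite[Lemma 2.2]{JMSS}.

\begin{lemma}\label{lm:basic}
(a) If $K$ is large and $f : \cl K \to \omega$ then $f$ is bounded on $\cl L$ for some large
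$L \subset K$.\\
(b) If $S_n$ is stationary for each $n < \omega$ then so is
$\limsup_n S_n = \bigcap_m \bigcup_{n \ge m} S_n$. In particular, this set is non-empty.
\end{lemma}

\begin{proof}
(a) Take open sets $U_n \supset \{x \in \cl K : f(x) \ge n\}$ with empty intersection. The sets
$K \setminus U_n$ cover $K$, so some $L = K \setminus U_n$ is large. Since
$\cl L \cap U_n = \emptyset$, we have $f < n$ on $\cl L$.

(b) Suppose that $K$ is large and $\cl K$ misses $\limsup_n S_n$. For $x \in \cl K$ let $f(x)$ be
the least $m$ with $x \notin \bigcup_{n \ge m} S_n$. By (a) there are a large $L \subset K$ and
$m < \omega$ such that $f \le m$ on $\cl L$. Then $\cl L \cap S_m = \emptyset$, a contradiction.
\end{proof}

Next we dispose of the splitting case. The argument is that of Case 2 in \cite{JMSS}.
A similar diagonalization was used by Burke for one particular MAD family,
see \cite[Example 4.5]{LS}.

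\begin{lemma}\label{lm:cantor}
If $Y$ is countably compact in $X$ and $|Y| \le \mf c$ then there is a linked set $K \subset Y$
that is closed in $Y$.
\end{lemma}

\begin{proof}
Assume that there is no such set. We claim that then for every large $L$ there is a countable
$D \subset Y \cap \cl L$ with $|\cl D| \ge \mf c$.

We define large sets $K_s$, closed in $Y$, for $s \in 2^{<\omega}$. Let
$K_\emptyset = Y \cap \cl L$. As $K_s$ is not linked, it has large subsets $L_0, L_1$ with
disjoint closures, and we put $K_{s^\frown i} = Y \cap \cl{L_i}$ for $i < 2$. Thus
$$K_{s^\frown 0} \cup K_{s^\frown 1} \subset K_s \quad\text{and}\quad
\cl{K_{s^\frown 0}} \cap \cl{K_{s^\frown 1}} = \emptyset .$$
Large sets are uncountable, so we can pick distinct points $y_s \in K_s$. Let $D$ be the set of
these points. For $b \in 2^\omega$ let $x_b$ be an $\omega$-accumulation point of
$\{y_{b \res n} : n < \omega\}$. Then $x_b \in \cl D$ and $x_b \in \cl{K_{b \res n}}$ for all $n$.
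Hence the points $x_b$ are distinct, which proves the claim.

Now, $Y$ has at most $\mf c$ countable subsets. So Kuratowski's lemma gives pairwise disjoint
sets $S_n \subset X$, $n < \omega$, each meeting $\cl D$ whenever $D \subset Y$ is countable and
$|\cl D| \ge \mf c$. By the claim every $S_n$ is stationary. This contradicts
Lemma \ref{lm:basic}(b).
\end{proof}

We turn to the linked case. The proof uses Ulam's matrix, and the pattern of an induction that
runs up to the first weakly inaccessible cardinal goes back to Ulam \cite{U} and Mazur \cite{M}.

\begin{lemma}\label{lm:ulam}
Assume that $Y$ is linked, and let $\theta$ be an infinite cardinal such that no cardinal
$\le \theta$ is weakly inaccessible. If $K$ is large and $\varphi$ is a function on $\cl K$ with
at most $\theta$ values then $\varphi^{-1}(E)$ is stationary for some finite set $E$.
\end{lemma}

\begin{proof}
We use induction on $\theta$, for all $K$ and $\varphi$ at once. We may assume that
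$\varphi : \cl K \to \theta$.

Case 1. $\cf(\theta) = \omega$.

By Lemma \ref{lm:basic}(a) there is a large $L \subset K$ such that $\varphi[\cl L]$ is bounded in
$\theta$. If $\theta > \omega$ then we apply the inductive hypothesis to $\varphi \res \cl L$.
If $\theta = \omega$ then $E = \varphi[\cl L]$ is finite and $\varphi^{-1}(E) \supset \cl L$.
But $\cl L$ is stationary because $Y$ is linked.

Case 2. $\cf(\theta) > \omega$.

Claim. There are an uncountable set $B$, finite sets $E_\beta \subset \theta$, and sets
$R_\beta \subset \theta$ for $\beta \in B$ such that each $\varphi^{-1}(E_\beta \cup R_\beta)$
is stationary, and each $\alpha < \theta$ belongs to $R_\beta$ for only finitely many $\beta \in B$.

Suppose first that $\theta = \mu^+$. Fix injections $e_\alpha : \alpha \to \mu$ for
$\alpha < \theta$. For $\beta < \theta$ and $x \in \cl K$ put
$$\varphi_\beta(x) =
\begin{cases}
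\langle 0, \varphi(x) \rangle & \text{if } \varphi(x) \le \beta,\\
\langle 1, e_{\varphi(x)}(\beta) \rangle & \text{if } \varphi(x) > \beta.
\end{cases}$$
This function has at most $\mu$ values. So the inductive hypothesis gives finite sets
$E_\beta \subset \beta + 1$ and $H_\beta \subset \mu$ such that
$\varphi^{-1}(E_\beta \cup R_\beta)$ is stationary, where
$$R_\beta = \{\alpha < \theta : \beta < \alpha \text{ and } e_\alpha(\beta) \in H_\beta\}.$$
As $\mu$ has only $\mu$ finite subsets, $H_\beta$ takes a constant value $H$ on a set
$B \subset \theta$ of size $\theta$. Since $e_\alpha$ is injective, $\alpha \in R_\beta$ holds
for at most $|H|$ indices $\beta \in B$.

If $\theta$ is not a successor then it is singular. Cut $\theta$ into consecutive bounded
intervals $J_\gamma$, $\gamma < \cf(\theta)$. For $\beta < \cf(\theta)$ and $x \in \cl K$ with
$\varphi(x) \in J_\gamma$ put
$$\varphi_\beta(x) =
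\begin{cases}
\langle 0, \varphi(x) \rangle & \text{if } \gamma \le \beta,\\
\langle 1, \gamma \rangle & \text{if } \gamma > \beta.
\end{cases}$$
This function has fewer than $\theta$ values. Hence $\varphi^{-1}(E_\beta \cup R_\beta)$ is
stationary for some finite $E_\beta$ and some $R_\beta$ which is a finite union of intervals
$J_\gamma$ with $\gamma > \beta$. As $\cf(\theta)$ is regular and uncountable, we can recursively
choose $\omega_1$ indices $\beta$ for which the sets $R_\beta$ are pairwise disjoint.
The Claim is proved.

By the $\Delta$-system lemma there are distinct $\beta_n \in B$, $n < \omega$, and a finite set
$E$ such that $E_{\beta_n} \cap E_{\beta_m} = E$ whenever $n \ne m$. An ordinal lies in
infinitely many of the sets $E_{\beta_n} \cup R_{\beta_n}$ exactly if it lies in $E$. Therefore
$$\varphi^{-1}(E) = \limsup\nolimits_n \varphi^{-1}(E_{\beta_n} \cup R_{\beta_n}),$$
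and this set is stationary by Lemma \ref{lm:basic}(b).
\end{proof}

The size restriction in Lemma \ref{lm:cantor} is harmless, by the following closing off argument.

\begin{lemma}\label{lm:reflect}
Let $Y$ be countably compact in $X$ and let $\mc U$ be an open cover of $X$ no countable
subfamily of which covers $Y$. Then there are $X_0 \subset X$ and $\mc U_0 \subset \mc U$, both of
size at most $\mf c$, such that $Y \cap X_0$ is countably compact in $X_0$, the family $\mc U_0$
covers $X_0$, and no countable subfamily of $\mc U_0$ covers $Y \cap X_0$.
\end{lemma}

\begin{proof}
Assign to each $x \in X$ a member of $\mc U$ containing it, to each countable
$\mc V \subset \mc U$ a point of $Y \setminus \bigcup \mc V$, and to each countably infinite
$A \subset Y$ an $\omega$-accumulation point of $A$. Since $\mf c^\omega = \mf c$, in $\omega_1$
steps we obtain a pair $X_0, \mc U_0$ of size at most $\mf c$ that is closed under these
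three assignments.
\end{proof}

We can now put the two cases together.

\begin{theorem}\label{tm:main}
Let $Y$ be countably compact in the $\Delta$-space $X$ and let $\mc U$ be an open cover of $X$.
If no cardinal $\le \min\{|\mc U|, \mf c\}$ is weakly inaccessible, in particular if
$|\mc U| \le \omega_1$, then countably many members of $\mc U$ cover $Y$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{lm:reflect} we may assume that $|X| \le \mf c$ and $|\mc U| \le \mf c$,
so no cardinal $\le |\mc U|$ is weakly inaccessible. We work with the $\sigma$-ideal of those subsets
of $Y$ that are covered by countably many members of $\mc U$. Replacing $Y$ by the set given by
Lemma \ref{lm:cantor}, we may also assume that $Y$ is linked.

For $x \in \cl Y$ choose $\varphi(x) \in \mc U$ with $x \in \varphi(x)$. By Lemma \ref{lm:ulam}
there is a finite $\mc E \subset \mc U$ such that $\varphi^{-1}(\mc E)$ is stationary. Then the
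open set $W = \bigcup \mc E \supset \varphi^{-1}(\mc E)$ is stationary too. However,
$Y \setminus W$ is large and its closure misses $W$.
\end{proof}

The following consequence holds outright in ZFC, and it is all that Burke's problem requires.

\begin{corollary}\label{co:cap}
If $Y$ is countably compact in the $\Delta$-space $X$ then every subset of $Y$ of size $\omega_1$
has a complete accumulation point in $X$.
\end{corollary}

\begin{proof}
Let $K = \{y_\alpha : \alpha < \omega_1\} \subset Y$, enumerated injectively, have no complete
accumulation point. Then the sets $X \setminus \cl{\{y_\beta : \beta \ge \alpha\}}$,
$\alpha < \omega_1$, form an open cover of $X$, and each of them meets $K$ in a countable set.
Since $K$ is countably compact in $X$, this contradicts Theorem \ref{tm:main}.
\end{proof}

When $Y = X$, the ultrafilter of \cite{JMSS} is available again and can be used instead of
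Lemma \ref{lm:ulam}. As a by-product, the separation axiom may be deleted from
\cite[Theorem 2.3]{JMSS}.

\begin{corollary}\label{co:cc}
A countably compact $\Delta$-space is compact, even if it satisfies no separation axiom.
\end{corollary}

\begin{proof}
Let $\mc U$ be an open cover of such a space $X$ with no finite, hence no countable, subcover.
Take $Y = X$ and the $\sigma$-ideal generated by $\mc U$. By Lemmas \ref{lm:reflect} and
\ref{lm:cantor}, passing to a subspace, we may assume that $|X| \le \mf c$ and $X$ is linked.

If $C_0, C_1$ are large closed sets then $C_0 \cap C_1$ is large. Otherwise it would be contained
in a union $W$ of countably many members of $\mc U$, and $C_0 \setminus W$, $C_1 \setminus W$
would be disjoint large closed sets. So some ultrafilter on $X$ contains all large closed sets,
and its members are then stationary. It is free, as it contains $X \setminus U$ for all
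$U \in \mc U$. Since $|X| \le \mf c$, it contains a decreasing $\omega$-sequence with empty
intersection, contrary to Lemma \ref{lm:basic}(b).
\end{proof}

\section{MAD families}

Let $\mc A$ be an almost disjoint family of countably infinite subsets of an infinite set $D$.
In the space $\Psi(D, \mc A) = D \cup \mc A$ the points of $D$ are isolated, and the basic
neighbourhoods of $A \in \mc A$ are the sets $\{A\} \cup (A \setminus F)$ with $F$ finite. The
family is MAD if every infinite subset of $D$ meets some member of $\mc A$ in an infinite set.

Burke asked whether $\Psi(D, \mc A)$ can be countably metacompact when $D$ is uncountable and
$\mc A$ is MAD. For $D = \omega_1$ he showed that it cannot if $\mf a = \mf c$, and
Szeptycki \cite{Sz} obtained the same conclusion from other assumptions, among them
$\mf c = \omega_2$ and $\mf c = \mf b^+$. An account of these results is given in
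\cite[Section 4]{LS}. It is noted there that the existence of an example in some model of ZFC
remained open, and the question is posed again as Problem 4.7. We show that no model contains one.

\begin{theorem}\label{tm:burke}
Let $\mc A$ be a MAD family of countably infinite subsets of $D$. Then $\Psi(D, \mc A)$ is
countably metacompact if and only if $D$ is countable.
\end{theorem}

\begin{proof}
Write $X = \Psi(D, \mc A)$. If $D = \{d_k : k < \omega\}$ and the sets $B_n \subset X$ decrease to
$\emptyset$, then the sets $B_n \cup \{d_k : k \ge n\}$ are open and also decrease to $\emptyset$.

Conversely, assume that $X$ is countably metacompact. Then $X \in \Delta$, as observed in
\cite[Proposition 4.1]{LS}. Indeed, if the sets $B_n \subset X$ decrease to $\emptyset$ then the
sets $B_n \cap \mc A$ are closed, so there are open sets $V_n \supset B_n \cap \mc A$ decreasing to
$\emptyset$. The open sets $V_n \cup (B_n \cap D) \supset B_n$ decrease to $\emptyset$ as well.

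The maximality of $\mc A$ says that $D$ is countably compact in $X$. On the other hand, every
point of $X$ has a countable neighbourhood, so no set of size $\omega_1$ has a complete
accumulation point. By Corollary \ref{co:cap}, $D$ is countable.
\end{proof}

\section{The tree $\sigma\Q$}

For a linearly ordered set $E$, let $\sigma E$ be the tree of all bounded well-ordered subsets of
$E$, where $s \le t$ means that $s$ is an initial segment of $t$. It carries the interval topology:
the root is isolated, and the sets $(s,t]$ with $s < t$ form a neighbourhood base at any other node $t$.

Nyikos states in \cite{N} that $\sigma\Q$ is not countably metacompact. Leiderman and Szeptycki
report that no proof has been published and that they could not verify the statement, and they
ask to prove or refute it \cite[Problem 3.10]{LS}. Cantor trees and Kuratowski's lemma settle this
too. The last step below is modelled on Kurepa's classical proof that $\sigma\Q$ is not special.

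\begin{theorem}\label{tm:sigmaQ}
The tree $\sigma\Q$ is not countably metacompact.
\end{theorem}

\begin{proof}
A {\em limit node} is a non-empty member of $\sigma\Q$ with no largest element. By a {\em scheme}
we mean a family $\{t_s : s \in 2^{<\omega}\} \subset \sigma\Q$ whose union is bounded in $\Q$ and
in which $t_{s^\frown 0}$ and $t_{s^\frown 1}$ are always incomparable extensions of $t_s$.
Its {\em ends} are the nodes $t_b = \bigcup_n t_{b \res n}$ for $b \in 2^\omega$. These are
$\mf c$ distinct limit nodes, and $t_{b \res n}$ converges to $t_b$.

There are only $\mf c$ schemes. So by Kuratowski's lemma there is a colouring
$\chi : \sigma\Q \to \omega + 1$ that takes all values on the ends of every scheme. Let
$$T = \{t \in \sigma\Q : \chi(u) = \omega \text{ for every limit node } u \le t\},$$
and for $n < \omega$ let $A_n$ be the set of those limit nodes $t$ of colour $n$ whose proper
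initial segments all belong to $T$. The set $T$ is closed under initial segments and under adding
a new largest element. Moreover,
\begin{equation}\tag{$*$}
\text{every scheme contained in $T$ has an end in $T$ and an end in each $A_n$.}
\end{equation}

The sets $A_n$ are pairwise disjoint and miss $T$, so their union is an antichain. Every antichain
is closed, since a node has at most one member of it below itself. Thus the sets
$\bigcup_{m \ge n} A_m$ are closed and decrease to $\emptyset$. Assume that $\sigma\Q$ is countably
metacompact. Then there are closed sets $F_n$ covering $\sigma\Q$ with $F_n \cap A_n = \emptyset$.

Call $\langle t,q \rangle$ a {\em pair} if $\emptyset \ne t \in T$ and $\sup t < q \in \Q$, and put
$$B(t,q) = \{u \in T : t \le u \text{ and } \sup u < q\}.$$
A pair $\langle t',q' \rangle$ {\em refines} $\langle t,q \rangle$ if $t \le t'$ and $q' < q$. Every
pair has two refinements with incomparable first coordinates, namely
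$\langle t \cup \{r_i\}, q' \rangle$ for $i < 2$, where $\sup t < r_0 < r_1 < q' < q$.

Claim. For each $n$, every pair $\langle t,q \rangle$ has a refinement $\langle t',q' \rangle$ with
$B(t',q') \cap F_n = \emptyset$.

Otherwise $B(t,q) \cap F_n \ne \emptyset$. Also, for any $u$ in this set the refinements of
$\langle u,q \rangle$ refine $\langle t,q \rangle$, so $u$ has two incomparable extensions in
$B(t,q) \cap F_n$. Hence $B(t,q) \cap F_n$ contains a scheme. All its ends lie in the closed set
$F_n$, and by $(*)$ one of them lies in $A_n$. This contradiction proves the Claim.

Using the Claim, we recursively choose pairs $\langle t_s,q_s \rangle$ for $s \in 2^{<\omega}$ such
that $B(t_s,q_s) \cap F_{|s|} = \emptyset$, and the pairs at $s^\frown 0$ and $s^\frown 1$ refine
the pair at $s$ and have incomparable first coordinates. The nodes $t_s$ form a scheme in $T$,
so by $(*)$ it has an end $t_b \in T$. For every $n$ we have
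$\sup t_b \le q_{b \res (n+1)} < q_{b \res n}$, hence $t_b \in B(t_{b \res n}, q_{b \res n})$ and
$t_b \notin F_n$. But the sets $F_n$ cover $\sigma\Q$, a contradiction.
\end{proof}

The next statement is Conjecture 3.9 of \cite{LS}. It is derived there, with the help of a theorem
of Todor\v cevi\'c, from the assumption $\sigma\Q \notin \Delta$, which we have just verified.

\begin{corollary}
For a linearly ordered set $E$ the following are equivalent: (1) $E$ contains no copy of
$\omega_1$ or of $\Q$; (2) $\sigma E$ is special; (3) all subsets of $\sigma E$ are $G_\delta$;
(4) $\sigma E \in \Delta$.
\end{corollary}

\section{Pseudocompact $\Delta$-spaces}

Leiderman and Tkachuk proved in \cite{LT} that pseudocompact $\Delta$-spaces of countable
tightness are scattered. The set of isolated points of a pseudocompact space $X$ is countably
compact in $X$, because an infinite set of isolated points without an accumulation point would be
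clopen and discrete. So the results of Section 2 apply to these spaces. We first sharpen
Corollary \ref{co:cap} for regular $X$.

\begin{theorem}\label{tm:conv}
Let $X$ be a $T_3$ $\Delta$-space and let $Y$ be uncountable and countably compact in $X$. Then there
are an uncountable $K \subset Y$ and a point $x \in X$ such that $K \setminus U$ is countable for
every neighbourhood $U$ of $x$. In particular, $x$ is not a $G_\delta$ point.
\end{theorem}

\begin{proof}
We may assume that $|Y| = \omega_1$. Lemma \ref{lm:cantor}, applied to the ideal of countable sets,
yields an uncountable $K \subset Y$ any two uncountable subsets of which have intersecting
closures. By Corollary \ref{co:cap}, $K$ has a complete accumulation point $x$. Given an open
$U \ni x$, take an open $V$ with $x \in V \subset \cl V \subset U$. The sets $K \cap V$ and
$K \setminus U$ have disjoint closures and the first is uncountable, so the second is countable.
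It follows that every $G_\delta$ set containing $x$ contains all but countably many points of $K$.
\end{proof}

The $\Psi$-space of a MAD family is pseudocompact and first countable, so our next result
generalizes Theorem \ref{tm:burke}.

\begin{corollary}\label{co:sep}
If $X$ is a pseudocompact $\Delta$-space whose points are $G_\delta$ then its isolated points form
a countable dense set. Consequently, $X$ is separable and $|X| \le \mf c$.
\end{corollary}

\begin{proof}
In a pseudocompact space $G_\delta$ points have countable character. So $X$ is first countable, and
hence scattered by the result of \cite{LT} quoted above. Its set of isolated points is therefore
dense, and it is countable by Theorem \ref{tm:conv}. Finally, a separable first countable Hausdorff
space has at most $\mf c$ points.
\end{proof}

The assumption on the points cannot be omitted, as the one-point compactification of any discrete
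space is in $\Delta$. Without it we still get a covering property. Recall that a space is weakly
Lindel\"of if each of its open covers has a countable subfamily with dense union.
Theorem \ref{tm:main}, applied to the set of isolated points, gives the following.

\begin{corollary}\label{co:wL}
Assume that no cardinal $\le \mf c$ is weakly inaccessible. Then every pseudocompact $\Delta$-space
with a dense set of isolated points is weakly Lindel\"of.
\end{corollary}

Here ``weakly'' cannot be deleted, as is shown by the $\Psi$-space of an infinite MAD family on
$\omega$. By \cite[Corollary 3.2]{JMSS}, under $V = L$ every non-empty $T_1$ Baire $\Delta$-space has
an isolated point. Open subspaces of pseudocompact spaces are Baire, so $V = L$ implies that all
pseudocompact $\Delta$-spaces are weakly Lindel\"of.

The hypothesis on inaccessible cardinals is not needed for Theorems \ref{tm:burke} and
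\ref{tm:sigmaQ} or for Corollary \ref{co:sep}, but we were unable to remove it from
Theorem \ref{tm:main} for arbitrary covers.

\begin{problem}
Is it provable in ZFC that if $Y$ is countably compact in a $\Delta$-space $X$ then every open
cover of $X$ has a countable subfamily covering $Y$?
\end{problem}

\begin{problem}
Is it provable in ZFC that every pseudocompact $\Delta$-space is weakly Lindel\"of?
\end{problem}

\end{document}
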